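\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{theo}{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\la}{\lambda}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sfB}{{\mathsf B}}
\newcommand{\sfb}{{\mathsf b}}
\newcommand{\sfM}{{\mathsf M}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}

\title[Gauss-Manin eigenvalues for arrangements]
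{Gauss-Manin eigenvalues for arrangements\\ A short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A codimension one degeneration of a hyperplane arrangement determines an
endomorphism of nonresonant local system cohomology, the residue of the
Gauss-Manin connection. A theorem of Cohen and Orlik asserts that, for generic
weights, this endomorphism is diagonalizable with at most one nonzero
eigenvalue, a sum of weights. An arrangement of five lines shows that the
assertion needs a hypothesis. We find the necessary and sufficient one, and
under it we prove the theorem in a few lines from Cramer's rule. The same
calculation leads to diagonalizability, eigenvalues, and multiplicities for
all degenerations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\sfM$ be the complement of an essential arrangement
$\A=\{H_1,\dots,H_n\}$ in $\C^\ell$, $\ell\ge1$, and let $H_{n+1}$ be the
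hyperplane at infinity. Choose complex weights $\bl=(\la_1,\dots,\la_{n+1})$
with sum zero, and let $\LL$ be the rank one local system they define on
$\sfM$. For a subset $S$ of $[n+1]=\{1,\dots,n+1\}$, put
$\la_S=\sum_{j\in S}\la_j$. Write $\cT$ for the combinatorial type of $\A$,
that is, the matroid of $H_1,\dots,H_{n+1}$. The weights are
\emph{$\cT$-nonresonant} if $\la_S\notin\Z_{\ge0}$ whenever $S$ is the set of
hyperplanes containing a dense edge of the projective closure of $\A$, see
\cite{STV}.

For such weights, the groups $H^\ell(\sfM;\LL)$ form a flat bundle over a
smooth component $\sfB(\cT)$ of the moduli space of arrangements of type
$\cT$. Its Gauss-Manin connection was computed by Aomoto and Kita \cite{AK} in
general position, shown to be logarithmic by Terao \cite{Te}, and computed for
all types by Cohen and Orlik \cite{CO2,CO3}. A \emph{degeneration} of $\cT$ is
an essential type $\cT'$, possibly with repeated hyperplanes, whose moduli
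space has codimension one in the closure of $\sfB(\cT)$. The residue of the
connection along it is the \emph{Gauss-Manin endomorphism}
$\Omega=\Omega_\bl(\cT',\cT)$.

The main theorem of Cohen and Orlik \cite{CO4} attaches a set $S$ to every
degeneration, and asserts that $\Omega$ is diagonalizable with spectrum in
$\{0,\la_S\}$ for all nonresonant weights with $\la_S\neq0$. \emph{In this
generality the statement is false}: in Example~\ref{ex:counter}, the
endomorphism has three distinct eigenvalues. We prove the statement, for the
same weights, for exactly those degenerations for which it is true.

A \emph{basis} of $\cT$ is a set $K\subset[n+1]$ of $\ell+1$ hyperplanes whose
determinant $\Delta_K$ is nonzero. Let $m(K)$ be the order to which $\Delta_K$
vanishes along the degeneration. We call the degeneration \emph{principal},
with pair $(S,r)$, if
\begin{equation}\label{eq:principal}
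m(K)=\max\{0,\,|K\cap S|-r\}\quad\text{for every basis $K$ of $\cT$.}
\end{equation}

\begin{theo}
Let $\cT'$ be a degeneration of $\cT$, and let $\bl$ be $\cT$-nonresonant.
\begin{enumerate}
\item If the degeneration is principal with pair $(S,r)$, then
$\Omega^2=\la_S\Omega$. Hence, if $\la_S\neq0$, then $\Omega$ is
diagonalizable and its eigenvalues lie in $\{0,\la_S\}$.
\item Conversely, if $\chi(\sfM)\neq0$ and the eigenvalues of $\Omega$ lie in
$\{0,\la_S\}$ for generic $\bl$, then the degeneration is principal with pair
$(S,r)$ for some $r$.
\item For every degeneration, $\Omega$ is diagonalizable for generic $\bl$.
\end{enumerate}
\end{theo}

If $\chi(\sfM)=0$, the cohomology vanishes and there is nothing to prove.
Condition \eqref{eq:principal} expresses the property of the ``principal
dependence'' $(S,r)$ on which the argument of \cite{CO4} relies, see
Corollary~\ref{cor:CO}. That argument, summarized in \cite{CO5}, is the only
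earlier one we know. It lifts $\Omega$ to the Aomoto complex of a general
position arrangement, finds a spanning set of eigenvectors by a recursion in
$r$ and binomial identities, and then descends to type $\cT$. The proof of (1)
given here stays in the top cohomology of type $\cT$, and shows only that
$\Omega$ is multiplication by $\la_S$ on its own image. It needs no induction
and no dimension count, and it uses no result of \cite{CO2,CO3,CO4}.

The paper is arranged as follows. In Section~\ref{sec:forms}, we prove one
identity among logarithmic forms and derive the known formula for $\Omega$.
Part (1) follows at once in Section~\ref{sec:principal}. Parts (2) and (3) are
proved in Section~\ref{sec:diag}, where we also find all eigenvalues and their
multiplicities. It was known from \cite{CO1} that the eigenvalues are integral
linear forms in the weights. Section~\ref{sec:examples} contains two examples.

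\section{Logarithmic forms}\label{sec:forms}

Let $\alpha_1,\dots,\alpha_{n+1}$ be linear forms in $u_0,\dots,u_\ell$
defining the hyperplanes in $\CP^\ell$, and let $\sfb$ be the matrix whose rows
are their coefficients. Set $\theta_j=d\log\alpha_j$. The differences
$\theta_j-\theta_k$ generate an algebra $A^\bullet(\cT)$ of differential forms
on $\sfM$, which contains $a_\bl=\sum_j\la_j\theta_j$. Put
$H^\ell(\cT)=A^\ell(\cT)/a_\bl A^{\ell-1}(\cT)$. We use two standard facts.
Both apply to repeated hyperplanes, whose weights are to be added.
\begin{enumerate}
\item[(A)] The relations among the $\theta_j$ are generated by the
Orlik-Solomon relations, one for each dependent set \cite{OT}. In particular,
$H^\ell(\cT)$ depends only on $\cT$ and $\bl$.
\item[(B)] For nonresonant weights, the natural map
$H^\ell(\cT)\to H^\ell(\sfM;\LL)$ is an isomorphism, and these spaces have
dimension $\beta(\cT)=|\chi(\sfM)|$, see \cite{ESV,STV}.
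\end{enumerate}

For a tuple $K=(k_0,\dots,k_\ell)$ in $[n+1]$, let $\Delta_K$ be the
corresponding minor of $\sfb$, and let $[K]\in H^\ell(\cT)$ be the class of
\begin{equation}\label{eq:phi}
\varphi_K=(\theta_{k_1}-\theta_{k_0})\wedge\dots\wedge
(\theta_{k_\ell}-\theta_{k_0})
=\frac{\Delta_K\,\nu}{\alpha_{k_0}\cdots\alpha_{k_\ell}},
\end{equation}
where $\nu=\sum_i(-1)^iu_i\,du_0\wedge\dots\wedge\widehat{du_i}\wedge\dots
\wedge du_\ell$. The classes $[K]$ span $H^\ell(\cT)$, are alternating in $K$,
and vanish unless $K$ is a basis.

For $0\le i\le\ell$ and $j\in[n+1]$, let $K_{ij}$ be the tuple obtained from
$K$ by replacing $k_i$ with $j$. If $K$ is a basis, Cramer's rule and
\eqref{eq:phi} give
\begin{equation}\label{eq:cramer}
\alpha_j=\sum_i c_{ij}\alpha_{k_i}
\quad\text{and}\quad
\varphi_{K_{ij}}=\frac{c_{ij}\alpha_{k_i}}{\alpha_j}\,\varphi_K,
\quad\text{where } c_{ij}=\frac{\Delta_{K_{ij}}}{\Delta_K}.
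\end{equation}
For $w\in\R^{n+1}$, write $w(K)=\sum_iw_{k_i}$ and $w\cdot\bl=\sum_jw_j\la_j$.
Let $\one_S$ be the indicator vector of $S$.

\begin{lem}\label{lem:affine}
For every basis $K$, vector $w$, and constant $c$, we have
\[
\sum_{i,j}\la_j\bigl(w(K_{ij})+c\bigr)[K_{ij}]=(w\cdot\bl)[K].
\]
\end{lem}

\begin{proof}
There are two relations,
\[
\sum_i[K_{ij}]=[K]\ \text{ for each $j$},\qquad
\sum_j\la_j[K_{ij}]=0\ \text{ for each $i$}.
\]
The first follows from \eqref{eq:cramer}. In the second, we may reorder $K$ so
that $i=1$. Since $\sum_j\la_j(\theta_j-\theta_{k_0})=a_\bl$, the form
$\sum_j\la_j\varphi_{K_{1j}}$ lies in $a_\bl A^{\ell-1}(\cT)$, as required.
Now $w(K_{ij})+c=w_j+d_i$, with $d_i$ independent of $j$. The terms $w_j$
contribute $(w\cdot\bl)[K]$ by the first relation, and the terms $d_i$
contribute zero by the second.
\end{proof}

Let $\cT'$ be a degeneration of $\cT$, and let $\bl$ be $\cT$-nonresonant.
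Choose a holomorphic arc $\sfb(t)$ in the closure of $\sfB(\cT)$, normalized if
necessary, which crosses the divisor of type $\cT'$ transversally at a general
point when $t=0$. Then $m(K)=\ord_{t=0}\Delta_K$. By (A) and (B), the
cohomology bundle over $t\neq0$ is trivialized with fiber $H^\ell(\cT)$, and
$\Omega$ is the residue of the connection at $t=0$ in this trivialization.

The next formula is a form of the results of \cite{AK} and
\cite[Thm.~7.3]{CO2}. We prove it by the classical method of differentiating
under the integral sign.

\begin{prop}\label{prop:residue}
For every basis $K$,
\begin{equation}\label{eq:residue}
\Omega[K]=\sum_{i,j}\la_j\,m(K_{ij})\,[K_{ij}],
\end{equation}
where the sum is over the pairs $(i,j)$ for which $K_{ij}$ is a basis.
\end{prop}

\begin{proof}
Let $\Phi=\prod_j\alpha_j^{\la_j}$. The connection is characterized by
$\frac{d}{dt}\int_\sigma\Phi\varphi=\int_\sigma\Phi\,\nabla_t\varphi$ for all
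flat families of compact twisted cycles $\sigma$. For $t\ne0$, take
$x_i=\alpha_{k_i}$ as homogeneous coordinates. In these coordinates
$\varphi_K$ is independent of $t$, the cycle may locally be held fixed, and
$\alpha_j=\sum_ic_{ij}(t)x_i$. So only $\Phi$ is differentiated, and
\eqref{eq:cramer} yields
\[
\nabla_t[K]=\Bigl[\sum_{i,j}\la_j\frac{c_{ij}'x_i}{\alpha_j}\,\varphi_K\Bigr]
=\sum_{c_{ij}\not\equiv0}\la_j\frac{c_{ij}'}{c_{ij}}\,[K_{ij}].
\]
The function $c_{ij}'/c_{ij}$ has at most a simple pole at $0$, with residue
$m(K_{ij})-m(K)$. The constant $m(K)$ contributes nothing, by
Lemma~\ref{lem:affine} with $w=0$.
\end{proof}

\section{Principal degenerations}\label{sec:principal}

\begin{thm}\label{thm:main}
If the degeneration is principal with pair $(S,r)$, then
$\Omega^2=\la_S\Omega$. If moreover $\la_S\neq0$, then $\Omega$ is
diagonalizable and its eigenvalues lie in $\{0,\la_S\}$.
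\end{thm}

\begin{proof}
By \eqref{eq:residue}, the image of $\Omega$ lies in the span of the classes
$[K]$ of bases with $m(K)>0$, that is, with $|K\cap S|\ge r+1$. For such a
$K$, every basis $K_{ij}$ still has at least $r$ elements in $S$, so
$m(K_{ij})=\one_S(K_{ij})-r$. Lemma~\ref{lem:affine} then gives
$\Omega[K]=\la_S[K]$. Thus $\Omega$ is annihilated by $x(x-\la_S)$, which has
distinct roots if $\la_S\neq0$.
\end{proof}

This completes the proof of part (1). We now compare its hypothesis with the
setting of \cite{CO4}. There, following \cite{CO3}, the order $m(K)$ is
identified with the multiplicity $m_K(\cT')=\ell+1-\rank_{\cT'}K$, and the
Gauss-Manin endomorphism is the map induced on $H^\ell(\cT)$ by a sum
$\sum_Jm_J(\cT')\omega_J$ over the newly dependent sets $J$, see
\cite[(3.3), Thm.~3.1]{CO4}. The proof of \cite[Thm.~5.1]{CO4} takes all new
dependencies to come from the principal dependence $(S,r)$. For sets of
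cardinality $\ell+1$, this says:
\begin{equation}\label{eq:cut}
\text{the bases of $\cT'$ are the bases $K$ of $\cT$ with $|K\cap S|\le r$.}
\end{equation}
Our argument applies to this combinatorial description as well, whether or not
orders and multiplicities agree.

\begin{cor}\label{cor:CO}
If \eqref{eq:cut} holds, then $m_K(\cT')=\max\{0,|K\cap S|-r\}$ for every basis
$K$ of $\cT$, and the endomorphism induced by $\sum_Jm_J(\cT')\omega_J$
satisfies the conclusions of Theorem~\ref{thm:main}.
\end{cor}

\begin{proof}
Let $p=|K\cap S|-r$. If $p\le0$, then $m_K(\cT')=0$. If $p>0$, a basis $B$ of
$\cT'$ omits at least $p$ elements of $K$, so $m_K(\cT')\ge p$. Also
$|B\setminus S|\ge|K\setminus S|+p$. We may therefore add $p$ elements of
$B\setminus S$ to $K\setminus S$, keeping it independent in $\cT$, and complete
the result to a basis of $\cT$ with elements of $K$. By \eqref{eq:cut}, this is
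a basis of $\cT'$. It omits only $p$ elements of $K$, so $m_K(\cT')=p$.

The maps $\omega_J$ are listed in \cite[Def.~4.1]{CO3}. In degree $\ell$, they
take values in $a_\bl A^{\ell-1}$ unless $|J|=\ell+1$. For $|J|=\ell+1$ and
$K=(n+1,k_1,\dots,k_\ell)$, that definition says that $\omega_J(\varphi_K)$ is
the sum of the terms $\la_j\varphi_{K_{ij}}$ with $K_{ij}=J$ as sets. So the
induced endomorphism is given by \eqref{eq:residue}, with multiplicities in
place of orders. The proof of Theorem~\ref{thm:main} uses no other property of
$\Omega$.
\end{proof}

\section{Diagonalization}\label{sec:diag}

In this section, the degeneration is arbitrary. The orders $m(K)$ form a
valuated matroid in the sense of Dress and Wenzel \cite{DW}, and we use the
associated polytope subdivision, as in Kapranov \cite{Ka} and Speyer \cite{Sp}.

The polytope of a matroid on $[n+1]$ is the convex hull of the indicator
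vectors of its bases. Its dimension is $n+1$ minus the number of connected
components \cite{FS}. The number $\beta(\cT)$ is Crapo's beta invariant. For
matroids with at least two elements, this invariant is positive in the
connected case and zero otherwise \cite{Cr}. We assume that $\beta(\cT)>0$, so
that the polytope $P$ of $\cT$ has dimension $n$.

For $w\in\R^{n+1}$, let $\cT_w$ be the set of bases of $\cT$ at which
$m(K)-w(K)$ is least. Note that $\cT_0=\cT'$. Multiply the $j$-th row of
$\sfb(t)$ by $t^{-w_j}$, and let $t\to0^+$. The column space converges in the
Grassmannian to a subspace whose nonzero Pl\"ucker coordinates are indexed by
$\cT_w$. So $\cT_w$ is the set of bases of a matroid realizable over $\C$.

By definition, the polytopes of the $\cT_w$ are the cells of the regular
subdivision of $P$ with heights $m$. A cell of dimension $n$ determines $w$ up
to a multiple of $(1,\dots,1)$. Choose one $w$ for each such cell, and let $W$
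be the resulting finite set. The linear forms $w\cdot\bl$, $w\in W$, are
distinct and do not depend on the choices. For $w\in W$, the matroid $\cT_w$ is
connected, so it has no loops and is the type of a projective arrangement,
possibly with repeated hyperplanes.

Speyer \cite{Sp} showed that the Tutte polynomial, and hence the beta
invariant, satisfies inclusion-exclusion over any subdivision of a matroid
polytope into matroid polytopes; see also \cite[\S5]{AFR}. Cells of dimension
less than $n$ have $\beta=0$, so
\begin{equation}\label{eq:beta}
\beta(\cT)=\sum_{w\in W}\beta(\cT_w).
\end{equation}

\begin{lem}\label{lem:cell}
For $w\in W$ and $\cT$-nonresonant $\bl$, we have
$\dim\ker(\Omega-w\cdot\bl)\ge\beta(\cT_w)>0$.
\end{lem}

\begin{proof}
Every dependent set of $\cT$ is dependent in $\cT_w$. By (A), there is a
surjection $\pi:H^\ell(\cT)\to H^\ell(\cT_w)$ with $\pi[K]=[K]$. (The underlying
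maps of Orlik-Solomon algebras are studied in \cite{EMPV}.) Let $c$ be the
least value of $m(K)-w(K)$. By Lemma~\ref{lem:affine} and \eqref{eq:residue},
\[
(\Omega-w\cdot\bl)[K]=\sum_{i,j}\la_j\bigl(m(K_{ij})-w(K_{ij})-c\bigr)[K_{ij}].
\]
If $K_{ij}$ is a basis of $\cT_w$, its coefficient is zero. Otherwise
$\pi[K_{ij}]=0$. Hence the cokernel of $\Omega-w\cdot\bl$ maps onto
$H^\ell(\cT_w)$. By (B), the latter has dimension $\beta(\cT_w)$ for a dense set
of weights. It is the cokernel of a matrix depending linearly on $\bl$, so its
dimension is at least $\beta(\cT_w)$ for all weights.
\end{proof}

\begin{thm}\label{thm:general}
Let $\bl$ be $\cT$-nonresonant weights for which the numbers $w\cdot\bl$,
$w\in W$, are distinct. Then $\Omega$ is diagonalizable. Its eigenvalues are
these numbers, and $w\cdot\bl$ has multiplicity $\beta(\cT_w)$.
\end{thm}

\begin{proof}
By \eqref{eq:beta}, the lower bounds of Lemma~\ref{lem:cell} add up to
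$\dim H^\ell(\cT)$.
\end{proof}

This proves part (3). The following is part (2).

\begin{prop}\label{prop:converse}
If the eigenvalues of $\Omega$ lie in $\{0,\la_S\}$ for a Zariski dense set of
$\cT$-nonresonant weights, then \eqref{eq:principal} holds for some integer
$r$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cell}, each form $w\cdot\bl$, $w\in W$, is identically $0$ or
identically $\la_S$. So we may take $W\subset\{0,\one_S\}$. Let $r$ be the
largest value of $|K\cap S|-m(K)$. Then $m(K)\ge0$, with equality on $\cT_0$,
and $m(K)\ge|K\cap S|-r$, with equality on $\cT_{\one_S}$. Every vertex of $P$
lies in a cell of dimension $n$, so one of the two equalities holds for each
basis $K$.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples consist of five lines in $\C^2$, with $H_6$ at infinity. We write
$345$ for $\{3,4,5\}$, and so on.

\begin{exm}\label{ex:selberg}
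The degeneration of the Selberg arrangement in \cite[Ex.~5.10]{CO4} is given by
the polynomials $u_1$, $u_1-1$, $u_2$, $u_2-t$, $tu_1-u_2$. Let $S=345$. The
substitution $u_2=tv$ shows that $m(K)=|K\cap S|-1$ for every basis $K$. So the
degeneration is principal with pair $(S,1)$, and Lemma~\ref{lem:affine} shows
that $\Omega$ is multiplication by $\la_S$, as found in \cite{CO4}.
\end{exm}

\begin{exm}\label{ex:counter}
Consider the family in Figure~\ref{fig:counter}, defined by
\[
\alpha_1=u_1,\quad \alpha_2=u_1-1,\quad \alpha_3=u_2,\quad
\alpha_4=u_2-t,\quad \alpha_5=u_1-u_2.
\]
The minors $126$, $135$, $346$ vanish identically. The minors $134$, $145$,
$234$, $345$ equal $-t$, the minor $245$ equals $1-t$, and all others equal
$\pm1$. Let $\cT$ be the type for $t\neq0,1$, and $\cT'$ the type for $t=0$.

\begin{figure}[ht]
\setlength{\unitlength}{.55pt}
\begin{picture}(400,165)(0,-25)
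\put(30,0){\line(0,1){120}}\put(95,0){\line(0,1){120}}
\put(0,30){\line(1,0){130}}\put(0,55){\line(1,0){130}}
\put(0,0){\line(1,1){120}}
\put(26,125){1}\put(91,125){2}\put(136,24){3}\put(136,49){4}\put(123,125){5}
\put(55,-25){$\cT$}
\put(270,0){\line(0,1){120}}\put(335,0){\line(0,1){120}}
\put(240,30){\line(1,0){130}}\put(240,0){\line(1,1){120}}
\put(266,125){1}\put(331,125){2}\put(376,24){34}\put(363,125){5}
\put(295,-25){$\cT'$}
\end{picture}
\caption{A degeneration with three eigenvalues}\label{fig:counter}
\end{figure}

Every arrangement of type $\cT$ or $\cT'$ takes the above form in a unique
affine coordinate system, determined by $H_1,H_2,H_3,H_5$. Hence
\[
\sfB(\cT)\cup\sfB(\cT')\cong\Aff(\C^2)\times(\C\setminus\{1\}),
\]
and $\sfB(\cT')$ is the smooth divisor $t=0$. So $\cT'$ is a degeneration of
$\cT$, and our arc is transverse to it. We have $m(K)=1$ for
$K=134,145,234,345$, and $m(K)=0$ for the other bases. These orders agree with
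the multiplicities $m_K(\cT')$.

The following matroids $\cT_w$ are read off from $m$.
\begin{center}
\begin{tabular}{l||l|l|l}
$w$ & double line & triple points & $w\cdot\bl$\\ \hline
$0$ & $3=4$ & $126,\ 135$ & $0$\\
$\one_{34}$ & $1=5$ & $126,\ 346$ & $\la_3+\la_4$\\
$\one_{1345}$ & $2=6$ & $135,\ 346$ & $\la_1+\la_3+\la_4+\la_5$
\end{tabular}
\end{center}
Each has five distinct projective lines and two triple points, so it is
connected with $\beta=1$. For $0<t<1$ the real arrangement has three bounded
chambers, so $\dim H^2(\cT)=3$. By Lemma~\ref{lem:cell}, for generic weights
the spectrum of $\Omega$ is
\[
\{0,\ \la_3+\la_4,\ \la_1+\la_3+\la_4+\la_5\}.
\]
It is not contained in $\{0,\la_S\}$ for any $S$.

These exponents can also be seen directly. Take $\la_1,\dots,\la_5>0$ and let
$t\to0^+$. Rescaling both coordinates by $t$ shows that the integral of
$|\Phi|\varphi_{145}$ over the small triangle has order
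$t^{\la_1+\la_3+\la_4+\la_5}$. Rescaling $u_2$ alone shows that the integral of
$|\Phi|\varphi_{234}$ over the thin trapezoid has order $t^{\la_3+\la_4}$. The
integral of $|\Phi|\varphi_{256}$ over the large triangle has a nonzero limit.
These are Euler integrals for the classical ${}_3F_2$ equation, which has three
distinct exponents at the origin.

Here $34$ is the only newly dependent set of rank one, so the principal
dependence defined by \cite[Thm.~3.2]{CO4} is $(34,1)$. The example thus
contradicts both the theorem in the introduction of \cite{CO4} and
\cite[Thm.~5.2]{CO4}. The step that fails is \eqref{eq:cut}. When $H_4$ merges
with $H_3$, the old dependence $135$ forces the new dependence $145$, which
meets $34$ in only one element.
\end{exm}

\end{document}
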